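\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\defi}[1]{\textbf{#1}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ha}{Ha}

\title{Counting Elliptic Curves with Vanishing $p$-adic Regulator}
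\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schneider conjectured that the cyclotomic $p$-adic height pairing on an elliptic curve with ordinary reduction is non-degenerate. We do not prove this conjecture, but we bound the number of possible counterexamples over $\Q$, in every rank and at primes of both good and multiplicative reduction. Among curves of height at most $H$ with generators of canonical height at most $X$, the counterexamples have $O((pX)^{\kappa}H^{\varepsilon})$ distinct $j$-invariants, where $\kappa$ depends only on the rank. For points with everywhere non-singular reduction, $H^\varepsilon$ can be replaced by a power of $\log H$. The main tool is a polylogarithmic counting theorem for rational zeros of $p$-adic solutions of algebraic differential equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

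\section{Introduction}

Let $E$ be an elliptic curve over $\Q$, and let $p\geq 5$ be a prime at which $E$ is \emph{ordinary}, meaning that the reduction is either good ordinary or multiplicative. The cyclotomic $p$-adic height \cite{Sch82,MT83} is a quadratic form $h_p\colon E(\Q)\to\Q_p$. Its discriminant, the $p$-adic regulator, appears in the $p$-adic Birch and Swinnerton-Dyer conjecture of Mazur--Tate--Teitelbaum \cite{MTT}. The real regulator is non-zero because the canonical height $\hat h$ is positive definite. There is no such argument over $\Q_p$, and the non-vanishing of the $p$-adic regulator is a conjecture of Schneider \cite{Sch82,Sch85}.

For curves with complex multiplication, Bertrand \cite{Ber82} proved that points of infinite order have non-zero $p$-adic height, which settles the case of rank one. Burungale and Disegni \cite{BD} obtained generic non-vanishing in anticyclotomic families of CM abelian varieties. Without complex multiplication, the conjecture is open even in rank one. It can be verified numerically for a given curve and prime \cite{MST,SW}, and Wuthrich \cite{Wut} treated particular families by studying how $h_p$ varies along the sections of an elliptic surface.

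In the present paper, we consider all curves and all points at once, and ask how many counterexamples there can be. Write $H(E)=\max(|c_4|^3,|c_6|^2)$, where $c_4,c_6$ are the invariants of a minimal model. Let $E^0(\Q)$ be the finite index subgroup of points whose reduction on this model is non-singular at every prime. For $P_1,\dots,P_r\in E(\Q)$, set
\[\Reg_p(P_1,\dots,P_r)=\det\big(h_p(P_i+P_j)-h_p(P_i)-h_p(P_j)\big)_{i,j}.\]

\begin{thm}\label{mainthm}
For every $r\geq 1$, there are constants $c$ and $\kappa$, depending only on $r$, with the following property. Let $p\geq5$ be a prime, let $\rho\in\Q_p$, and let $H\geq3$, $X\geq1$. Consider the elliptic curves $E/\Q$ with $H(E)\leq H$ which are ordinary at $p$, and for which there are independent points $P_1,\dots,P_r\in E^0(\Q)$ with
\[\hat h(P_i)\leq X,\ \ \ \Reg_p(P_1,\dots,P_r)=\rho.\]
\begin{enumerate}
\item Those with good or non-split multiplicative reduction at $p$ lie in at most $c\,p^\kappa(X+\log H)^\kappa$ isomorphism classes over $\Q$.
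\item Those with split multiplicative reduction at $p$ have at most $c\,p^\kappa(X+\log H)^\kappa$ distinct $j$-invariants.
\end{enumerate}
\end{thm}

Note that $X$ is a logarithmic height: the coordinates of the points being counted are exponentially large in $X$. We know of no earlier bound in the literature that is polynomial in $X+\log H$.

The theorem falls short of Schneider's conjecture in two ways. It does not rule out any individual curve, and it gives no information about curves whose generators have canonical height larger than a small power of $H$.

The proof has three steps:
\begin{enumerate}
\item We show that the rational zeros of a $p$-adic solution of an algebraic differential system lie on polylogarithmically many subvarieties, each of which is a point or is \emph{degenerate} in a purely algebraic sense (Theorem~\ref{countingthm}).
\item Treating the denominators of the points as additional coordinates, we write down such a system for the regulator, and we determine its degenerate subvarieties (Proposition~\ref{degenerateprop}).
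\item We cover the curves in Theorem~\ref{mainthm} by polynomially many polydiscs, on each of which the regulator is given by a power series (Section~\ref{ProofSection}).
\end{enumerate}

\subsection{Applications}

\subsubsection*{Schneider's conjecture} Since Tamagawa numbers are small, the restriction to $E^0(\Q)$ can be removed at little cost.

\begin{cor}\label{maincor}
Let $\varepsilon>0$. If $E^0(\Q)$ is replaced by $E(\Q)$ in Theorem~\ref{mainthm}, then both assertions hold with the bound $O_{r,\varepsilon}\big((pX)^\kappa H^\varepsilon\big)$.
\end{cor}

Taking $\rho=0$, this bounds the number of counterexamples to Schneider's conjecture which have rank $r$, height at most $H$, and generators of canonical height at most $X$.

\subsubsection*{Families} In an algebraic family with independent sections, the canonical heights of the sections grow like the logarithm of the height of the parameter. Corollary~\ref{maincor} then leaves fewer exceptional curves than any power of that height. Because the dependence on $p$ is polynomial, many primes can be treated simultaneously; see Section~\ref{ExamplesSection}.

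\subsection{Earlier Work on Point Counting} The theorem of Pila and Wilkie \cite{PW} bounds the number of rational points of logarithmic height at most $h$ on the transcendental part of a definable set by $O(e^{\varepsilon h})$. A $p$-adic version is due to Cluckers--Comte--Loeser \cite{CCL}. In our situation, such estimates would be exponential in $X$. Bounds polynomial in $h$ were proved by Binyamini \cite{Bin} for leaves of complex foliations defined over number fields, and analogues over $\C((t))$ by Binyamini--Cluckers--Novikov \cite{BCN}.

Theorem~\ref{countingthm} is a $p$-adic counterpart of the result in \cite{Bin}. We borrow from there the idea that one should discard the locus where \emph{some} solution vanishes identically, so that Liouville's inequality applies on its complement. The use of an auxiliary function in place of a determinant follows Wilkie \cite{Wil}. The local estimate that we need reduces to Gauss's lemma, and no parametrization theorem is required.

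\subsection{Outline} Section~2 collects facts about polynomials, Weierstrass functions, and $p$-adic heights. The counting theorem is proved in Section~3. In Section~4, we study the differential system satisfied by the regulator. We deduce the main results in Section~5, and Section~6 contains two examples.

\section{Preliminaries}

We write $v_p$ for the valuation with $v_p(p)=1$, and $\Log$ for the $p$-adic logarithm with $\Log(p)=0$. The \defi{height} $h(a)$ of $a\in\Q^n$ is the logarithm of the largest absolute value of a numerator or denominator of a coordinate. The \defi{size} of a polynomial with integer coefficients is the logarithm of the sum of the absolute values of its coefficients.

\subsection{Polynomials and Varieties} Let $G\in\Z[\xi_1,\dots,\xi_n]$ and let $a\in\Q^n\cap\Z_p^n$ with $G(a)\neq0$. Clearing denominators gives Liouville's inequality
\begin{equation}\label{liouville}
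v_p(G(a))\log p\leq \operatorname{size}(G)+h(a)\sum_i\deg_{\xi_i}G.
\end{equation}

The degree of a subvariety of $\A^n$ is that of its projective closure. Besides B\'ezout's inequality, we will use the following three results.

\begin{enumerate}
\item[(A)] (Chardin \cite{Cha}) Let $W\subset\A^n$ be an irreducible variety of dimension $d$ and degree $\delta$ in characteristic zero. The polynomials of degree less than $U$ restrict to a space of functions on $W$ of dimension at most $\delta\binom{U-1+d}{d}\leq\delta U^d$.
\item[(B)] (Seidenberg \cite{Sei}) Given $k$ and $b$, there is an $N$ with the following property. If $K$ is a field and $\mathfrak{j}_0\subset\mathfrak{j}_1\subset\cdots$ are ideals of $K[T_1,\dots,T_k]$, with $\mathfrak{j}_i$ generated in degree at most $b(i+1)$, then $\mathfrak{j}_i=\mathfrak{j}_{i+1}$ for some $i\leq N$.
\item[(C)] (Hermann \cite{Her}) If polynomials $g_i\in K[T_1,\dots,T_k]$ of degree at most $b$ generate the unit ideal, then $\sum_i b_ig_i=1$ for some polynomials $b_i$ of degree bounded in terms of $k$ and $b$.
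\end{enumerate}

\subsection{Weierstrass Functions}\label{WeierstrassSection} Consider the threefold $y^2=x^3+Ax+B$, and put $\Delta=4A^3+27B^2$. Give $A,B,x,y$ the weights $4,6,2,3$. The following table defines three derivations of its coordinate ring; $\partial_i$ raises weights by $i$.
\[\begin{array}{c|cccc}
 & A & B & x & y\\ \hline
\partial_0 & 4A & 6B & 2x & 3y\\
\partial_1 & 0 & 0 & 2y & 3x^2+A\\
\partial_2 & 6B & -\tfrac43A^2 & 2x^2+\tfrac43A & 3xy
\end{array}\]
They form a basis of the tangent bundle where $y\Delta\neq0$. Let $\nu_0,\nu_1,\nu_2$ be the dual basis of $1$-forms. The forms $\nu_0$ and $\nu_2$ are pulled back from the $(A,B)$-plane, and $dj$ is a multiple of $\nu_2$.

Let $t=-x/y$, so that $x,y\in\Z[A,B]((t))$. The formal elliptic logarithm, zeta function and sigma function are determined by
\[\partial_1z=1,\ \ \ \partial_1\zeta=-x,\ \ \ \partial_1\log\sigma=\zeta,\]
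together with $z=t+O(t^2)$, $\zeta=t^{-1}+O(t)$ and $\log\sigma=\log t+O(t)$. They are obtained from series over $\Z[A,B]$ by at most two integrations. Since $n\geq 2\log n/\log p$ for $n\geq1$ and $p\geq5$, it follows that
\begin{equation}\label{integrality}
z,\ \ t\zeta,\ \ \log(\sigma/t)\ \in\ \Z_p[A,B][[t/p]].
\end{equation}
By homogeneity, $\partial_0z=-z$, $\partial_0\zeta=\zeta$ and $\partial_0\log\sigma=-1$. The remaining derivatives go back to Weierstrass and Frobenius--Stickelberger \cite{FS}.

\begin{lem}\label{weierstrasslemma}
We have
\[\partial_2z=-\zeta,\ \ \ \partial_2\zeta=-y-\tfrac13Az,\ \ \ \partial_2\log\sigma=-\tfrac12(\zeta^2+x)-\tfrac16Az^2.\]
\end{lem}

\begin{proof}
The table gives $\partial_1\partial_2=\partial_2\partial_1+x\partial_1$. Taking the three formulas in order, this shows that $\partial_1$ kills the difference of the two sides. The differences are therefore elements of $\Q[A,B]$ of weights $1$, $3$ and $2$, so they are zero.
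\end{proof}

Now let $e$ be a function of $(A,B)$ satisfying the Riccati equation
\begin{equation}\label{eqe}
de=2e\,\nu_0+(\tfrac13A-e^2)\,\nu_2,
\end{equation}
and set
\begin{equation}\label{defZl}
Z=\zeta+ez,\ \ \ \ell=\log\sigma+\tfrac12ez^2.
\end{equation}
By Lemma~\ref{weierstrasslemma},
\begin{align}
dZ&=Z\,\nu_0+(e-x)\,\nu_1-(y+eZ)\,\nu_2,\label{eqZ}\\
d\ell&=-\nu_0+Z\,\nu_1-\tfrac12(Z^2+x)\,\nu_2.\label{eql}
\end{align}
The addition formula for $\zeta$ gives
\begin{equation}\label{addition}
Z(P+Q)=Z(P)+Z(Q)+\frac{y(P)-y(Q)}{x(P)-x(Q)}.
\end{equation}

By analytic continuation, these formulas also hold over $\C$, with $z$ any local branch of the elliptic logarithm. Comparing two branches, we see that a period $\omega$ and its quasi-period $\eta$ satisfy
\begin{equation}\label{periods}
d\omega=-\omega\,\nu_0-\eta\,\nu_2,\ \ \ d\eta=\eta\,\nu_0-\tfrac13A\omega\,\nu_2.
\end{equation}

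\subsection{$p$-adic Heights}\label{HeightSection} Let $E_2,E_4,E_6$ be the normalized Eisenstein series. The Tate curve has $A=-E_4/48$ and $B=E_6/864$. Let $\Ha\in\Z_p[A,B]$ be a homogeneous lift of the Hasse invariant; it takes unit values on curves with good ordinary or multiplicative reduction. The $p$-adic modular forms of a given weight are the $p$-adic limits of elements of $\Z_p[A,B,\Ha^{-1}]$ of that weight. They are determined by their $q$-expansions, and $E_2$ is such a form of weight $2$ \cite{Kat}. Put $e_0=E_2/12$.

Where $|j|_p>1$, let $q\in j^{-1}+j^{-2}\Z[[j^{-1}]]$ be the Tate parameter, and put
\[\mu^2=-\frac{18B\,E_4(q)}{A\,E_6(q)},\ \ \ e_1=\frac{\mu^2}{\Log q}.\]
Then $A=-\mu^4E_4(q)/48$ and $B=\mu^6E_6(q)/864$. If $j\in\Q$, then $\Log q\neq0$ by \cite{BDGP}.

\begin{lem}\label{riccatilemma}
Both $e_0$ and $e_0+e_1$ satisfy \eqref{eqe}.
\end{lem}

\begin{proof}
Both have weight $2$, so only $\partial_2$ has to be considered. Ramanujan's formulas for the derivatives of $E_4$ and $E_6$ say that, in the coordinates $(\mu,q)$,
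\[\partial_2=\mu^2q\frac{\partial}{\partial q}-e_0\partial_0,\ \ \ \text{where } e_0=\mu^2E_2(q)/12.\]
His formula $12q\,dE_2/dq=E_2^2-E_4$ then shows that $\partial_2e_0$ and $A/3-e_0^2$ have the same $q$-expansion, so they are equal. We also get $\partial_2e_1=-e_1^2-2e_0e_1$, which proves the second claim.
\end{proof}

Let $E/\Q$ be ordinary at $p$. We use the model with $A=-27c_4$ and $B=-54c_6$, which is minimal at $p$; its differential $dx/2y$ is $1/6$ times a N\'eron differential. Set $e=e_0+e_1$ if the reduction is split multiplicative, and $e=e_0$ otherwise. Let $Q\neq O$ be a point of $E^0(\Q)$ reducing to $O$ modulo $p$, and let $\mathrm{den}(Q)^2$ be the denominator of its $x$-coordinate on the minimal model. Then
\begin{equation}\label{heightformula}
h_p(Q)=\ell(Q)-\Log\big(\mathrm{den}(Q)/6\big),
\end{equation}
where $\ell$ is given by \eqref{defZl}, with $\log t$ read as $\Log t$. This is the usual formula in terms of the $p$-adic sigma function; see \cite{MTT}, \cite{MST} and \cite[Section~4]{SW}, and \cite{Wer} for the term $e_1$. The normalizations in these references differ by constant factors, which does not affect Theorem~\ref{mainthm}. We only use \eqref{heightformula} and the fact that $h_p$ is a quadratic form.

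\section{Counting Rational Zeros}

This section is independent of elliptic curves, and $p$ may be any odd prime.

\subsection{Differential Systems} We fix the following data:
\begin{itemize}
\item a smooth variety $V$ over $\Q$, which is the complement of a hypersurface in a closed subvariety of $\A^n$, with coordinates $\xi=(\xi_1,\dots,\xi_n)$;
\item variables $T=(T_1,\dots,T_k)$ and forms $\theta_1,\dots,\theta_k\in\Omega^1(V)[T]$, regarded as the system $dT_j=\theta_j$; and
\item a polynomial $\Psi\in\Z[\xi,T]$.
\end{itemize}
Implied constants in this section depend only on these data.

Let $W\subset V$ be an irreducible closed subvariety over $\Q$. A derivation $D$ of $\Q(W)$ extends to $\Q(W)[T]$ by the rule $DT_j=\theta_j(D)$.

\begin{defn}
We call $W$ \defi{degenerate} if $\Psi$ lies in a proper ideal of $\Q(W)[T]$ that is stable under all of these derivations.
\end{defn}

\begin{defn}
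Let $m\geq0$ be an integer, and put $\cR=\Z_p[[u_1,\dots,u_n]]$. A \defi{chart of level $m$} consists of
\begin{enumerate}
\item a substitution $\xi_i=\xi_i^0+p^{m_i}u_i$ with $\xi_i^0\in\Z_p$ and $0\leq m_i\leq m$, which defines the polydisc $\cB=\{u\in(p\Z_p)^n\}$; and
\item a tuple $\tau\in(p^{-m}\cR)^k$ such that $d\tau_j=\theta_j(\tau)$ on the $p$-adic manifold $V(\Q_p)\cap\cB$ for each $j$.
\end{enumerate}
\end{defn}

\begin{thm}\label{countingthm}
Let $h\geq1$, and fix a chart of level $m\leq h$. The set
\[S=\{a\in V(\Q)\cap\cB\mid h(a)\leq h,\ \Psi(a,\tau(a))=0\}\]
is contained in the union of $O\big(h^{(n+3)^n}\big)$ geometrically irreducible closed subvarieties of $V$, each of which is a point or is degenerate.
\end{thm}

\begin{rem}
The bound depends neither on $p$ nor on the chart. In particular, nothing is assumed about the arithmetic nature of the coefficients of $\tau$.
\end{rem}

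The theorem follows by induction from the next statement.

\begin{prop}\label{stepprop}
Let $W\subset V$ be an irreducible closed subvariety over $\Q$ of dimension $d\geq1$ and degree $\delta$. Unless $W$ is geometrically irreducible and degenerate, there is a polynomial in $\Q[\xi]$ of degree $O(\delta^{n+2}h^{n+1})$ that vanishes on $S\cap W$ but not on $W$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{countingthm}]
Start with the irreducible components of $V$. Replace each variety to which Proposition~\ref{stepprop} applies by the components of its intersection with the resulting hypersurface. If the sum of the degrees was $\delta$, then by B\'ezout's inequality it becomes $O(\delta^{n+3}h^{n+1})$. The process stops after at most $n$ rounds, and the sum of the degrees is then $O(h^{(n+3)^n})$. Finally, discard the closed points that are not rational.
\end{proof}

We now prove Proposition~\ref{stepprop}. Let $I\subset\Z[\xi]$ be the ideal of $W$, and let
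\[\psi=p^{m\deg\Psi}\,\Psi(\xi,\tau)\in\cR.\]
We may assume that
\begin{equation}\label{assumption}
\text{every polynomial of degree at most $n\delta$ vanishing on $S\cap W$ vanishes on $W$.}
\end{equation}

\subsection{A Large Derivative} We first show that $\psi$ cannot be too flat along $W$ at a point of $S$.

\begin{lem}\label{derivativelemma}
There are an integer $N=O(1)$, derivations $D_1,\dots,D_d$ of $\Z[\xi]$ preserving $I$, and a polynomial $G\in\Z[\xi]\setminus I$ of degree $O(\delta)$, with the following property. For each $a\in S\cap W$ with $G(a)\neq0$, there are $N'\leq N$ and indices $i_1,\dots,i_{N'}$ such that
\[v_p\big((D_{i_1}\cdots D_{i_{N'}}\psi)(a)\big)\leq O(\delta^{n+1}h).\]
\end{lem}

\begin{proof}
After renumbering, $\xi_1,\dots,\xi_d$ is a transcendence basis of $K=\Q(W)$. For $j>d$, let $f_j\in\Z[\xi_1,\dots,\xi_d,\xi_j]$ be the primitive irreducible polynomial vanishing on $W$. It has degree at most $\delta$. By \eqref{assumption}, it spans the space of polynomials in these variables which have degree at most $\deg f_j$ and vanish on $S\cap W$. This space is defined by linear equations in at most $(\delta+1)^n$ unknowns, with integer coefficients of absolute value at most $e^{n\delta h}$. By Cramer's rule, $f_j$ has size $O(\delta^{n+1}h)$.

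Let $J=\prod_{j>d}\partial f_j/\partial\xi_j$. Then $J\notin I$, and $W$ is smooth wherever $J\neq0$. By \eqref{assumption}, $W$ has a smooth rational point, so it is geometrically irreducible. Under the hypothesis of the proposition, it is therefore not degenerate.

Choose $F_0\in\Z[\xi]$, invertible on $V$ and independent of $W$, such that $F_0\theta_j=\sum_lR_{jl}\,d\xi_l$ with $R_{jl}\in\Z[\xi,T]$. For $i\leq d$, put
\[D_i^\circ=J\frac{\partial}{\partial\xi_i}-\sum_{j>d}J\,\frac{\partial f_j/\partial\xi_i}{\partial f_j/\partial\xi_j}\,\frac{\partial}{\partial\xi_j},\ \ \ D_i=F_0D_i^\circ.\]
The derivation $D_i$ has coefficients in $\Z[\xi]$, and on $W$ these agree with the coefficients of the derivation $F_0J\,\partial/\partial\xi_i$ of $K$. Hence the $D_i$ preserve $I$ and induce a basis of the derivations of $K$. Extend them to $\Z[\xi,T]$ by $D_iT_j=\sum_lR_{jl}D_i^\circ\xi_l$.

Let $\mathfrak{j}_l\subset K[T]$ be generated by the polynomials obtained from $\Psi$ by applying at most $l$ of the $D_i$. Their degrees in $T$ are $O(l+1)$. By (B), we have $\mathfrak{j}_l=\mathfrak{j}_{l+1}$ for some $l\leq N=O(1)$. This ideal is stable under every derivation, so it is the unit ideal.

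Let $g_1,g_2,\ldots\in\Z[\xi,T]$ be the $O(1)$ generators just described. They have degree $O(\delta)$ in $\xi$, degree $O(1)$ in $T$, and size $O(\delta^{n+1}h)$. By (C), a linear system over $K$ of bounded dimensions expresses $1$ in terms of them. Applying Cramer's rule to a maximal non-zero minor, we obtain
\[G_0\equiv\sum_ib_ig_i\pmod{I[T]}.\]
Here $b_i\in\Z[\xi,T]$ has degree $O(1)$ in $T$, and $G_0\in\Z[\xi]\setminus I$ has degree $O(\delta)$ and size $O(\delta^{n+1}h)$. Set $G=JG_0$.

Let $a\in S\cap W$ with $G(a)\neq0$. We have $v_p(G_0(a))=O(\delta^{n+1}h)$ by \eqref{liouville}, and $v_p(b_i(a,\tau(a)))\geq-O(m)$. Thus some $g_i(a,\tau(a))$ has valuation at most $O(\delta^{n+1}h)$. Near $a$, the set $W(\Q_p)$ is a submanifold of $V(\Q_p)$ to which the $D_i$ are tangent. On this submanifold, the chain rule gives $D_i(g(\xi,\tau))=(D_ig)(\xi,\tau)$ for all $g\in\Z[\xi,T]$. Therefore $p^{m\deg\Psi}g_i(a,\tau(a))$ is a derivative of $\psi$ of the required form.
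\end{proof}

\subsection{Dividing by $\psi$} Let $\fm=(p,u_1,\dots,u_n)\subset\cR$. Let $\fa\subset\cR$ be the ideal generated by the polynomials in $\Z_p[u]$ that vanish on $W$.

\begin{lem}\label{divisionlemma}
There is a number $\beta=O(\delta^{n+1}h)$, with $\beta\geq1$, such that the following holds. If $F\in\cR$ and $\psi^iF\in\fm^U+\fa$ for some integers $i,U\geq0$, then
\[v_p(F(a))\geq U-i\beta\]
for all $a\in S\cap W$ with $G(a)\neq0$.
\end{lem}

\begin{proof}
Take $i_1,\dots,i_{N'}$ as in Lemma~\ref{derivativelemma}. Each $D'_l=p^mD_{i_l}$ is a derivation of $\cR$. Introduce variables $\epsilon=(\epsilon_1,\dots,\epsilon_{N'})$ and define
\[\phi\colon\cR\to\Z_p[[\epsilon]],\ \ \ F\mapsto\sum_{b_1,\dots,b_{N'}\geq0}\big((D'_1)^{b_1}\cdots(D'_{N'})^{b_{N'}}F\big)(a)\prod_{l}\frac{(p\epsilon_l)^{b_l}}{b_l!}.\]
This is a ring homomorphism by the Leibniz rule. Since $p^b/b!\in p\Z_p$ for $b\geq1$, it maps $\fm$ into $p\Z_p[[\epsilon]]$. It kills $I$, because the $D_i$ preserve $I$. It therefore kills $\fa$, as $\fa\subset I\cR[1/p]$ and the target is torsion-free.

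For an element of $\Z_p[[\epsilon]]$, let $v_p$ denote the least valuation of a coefficient. By Gauss's lemma, this is additive on products, so
\[i\,v_p(\phi(\psi))+v_p(\phi(F))\geq U.\]
The coefficient of $\epsilon_1\cdots\epsilon_{N'}$ in $\phi(\psi)$ is $p^{N'(m+1)}(D_{i_1}\cdots D_{i_{N'}}\psi)(a)$. Hence $v_p(\phi(\psi))=O(\delta^{n+1}h)$. The constant term of $\phi(F)$ is $F(a)$, and the lemma follows.
\end{proof}

\subsection{The Auxiliary Function}

\begin{lem}\label{auxiliarylemma}
Let $L,M,U$ be positive integers with $(M+1)L^d\geq4\delta U^d$. There are polynomials $F^{(0)},\dots,F^{(M)}\in\Z[\xi_1,\dots,\xi_d]$, not all zero, of degree less than $L$ in each variable and with coefficients of absolute value at most $p^{U/4}$, such that
\[\sum_{i=0}^MF^{(i)}\psi^i\in\fm^U+\fa.\]
\end{lem}

\begin{proof}
The polynomials in $\Z_p[u]$ of degree less than $U$, modulo those vanishing on $W$, form a free $\Z_p$-module. By (A), its rank is at most $\delta U^d$. It surjects onto $\cR/(\fm^U+\fa)$, which is killed by $p^U$ and so has at most $p^{\delta U^{d+1}}$ elements. There are more than $p^{(M+1)L^dU/4}$ tuples of polynomials with coefficients in $[0,p^{U/4}]$. Two of them give the same class, and we take their difference.
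\end{proof}

\begin{proof}[Proof of Proposition~\ref{stepprop}]
Set
\[M=\lceil4\delta(16dh)^d\rceil,\ \ \ U=\lceil2M\beta\rceil,\ \ \ L=\lfloor U/(8dh)\rfloor.\]
Then $U\geq16dh$, so $L\geq U/(16dh)$ and Lemma~\ref{auxiliarylemma} applies. Let $i$ be minimal with $F^{(i)}\neq0$. The sum in that lemma equals $\psi^iF$, where $F\equiv F^{(i)}$ modulo $\psi$.

Let $a\in S\cap W$ with $G(a)\neq0$. Since $\psi(a)=0$, Lemma~\ref{divisionlemma} gives
\[v_p(F^{(i)}(a))=v_p(F(a))\geq U-M\beta\geq U/2.\]
If $F^{(i)}(a)$ were non-zero, then \eqref{liouville} would give
\[\tfrac12U\log p\leq\tfrac14U\log p+d\log L+dLh\leq\tfrac14U\log p+\tfrac14U,\]
which is false for $p\geq3$. So $GF^{(i)}$ vanishes on $S\cap W$. It does not vanish on $W$, because $\xi_1,\dots,\xi_d$ are algebraically independent there. Its degree is $O(\delta+U)=O(\delta^{n+2}h^{n+1})$.
\end{proof}

\section{The Differential System of the Regulator}\label{SystemSection}

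\subsection{The System} Fix $r\geq1$. Let $\cA\subset\{0,1\}^r$ be the set of vectors with one or two non-zero entries. A quadratic form on $\Z^r$ is determined by its values on $\cA$. Given numbers $(\lambda_\alpha)_{\alpha\in\cA}$, which we also write as $\lambda_i$ and $\lambda_{ij}$, the associated matrix $\Lambda$ has entries
\[\Lambda_{ii}=2\lambda_i,\ \ \ \Lambda_{ij}=\lambda_{ij}-\lambda_i-\lambda_j\ \ (i\neq j).\]

Consider the affine variety with coordinates
\[A,\ \ B,\ \ (t_i,s_i)_{1\leq i\leq r},\ \ (w_\alpha)_{\alpha\in\cA}\]
and equations $s_i=t_i^3+At_is_i^2+Bs_i^3$. It parametrizes curves $E\colon y^2=x^3+Ax+B$ with points $P_i=(t_i/s_i,-1/s_i)$. The coordinates $w_\alpha$ are free; they will record denominators. For $\alpha\in\Z^r$, put $P_\alpha=\sum_i\alpha_iP_i$.

Let $V$ be the open subset obtained by inverting $\Delta$, the $s_i$, the $w_\alpha$, the differences $x(P_i)-x(P_j)$ for $i\neq j$, and then the coordinates $x_\alpha,y_\alpha$ of $P_\alpha$ for $\alpha\in\cA$. This is a smooth variety of the kind considered in Section~3. Write $t_\alpha=-x_\alpha/y_\alpha$, and let $\nu_{1,\alpha}$ be the pullback of $\nu_1$ under $P_\alpha$.

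The variables $T$ are $e$, the products $t_iZ_i$, the $\lambda_\alpha$, and one further variable $T_0$. Since $t_i$ is invertible on $V$, we may write the equations in terms of $Z_i$. For $P_\alpha=P_i+P_j$, define $Z_\alpha$ by the right-hand side of \eqref{addition}. The system consists of
\begin{itemize}
\item equation \eqref{eqe} for $e$, and equation \eqref{eqZ} for $Z_i$ at the point $P_i$;
\item the equation $dT_0=0$; and
\item for $\alpha\in\cA$, the equation
\begin{equation}\label{eqlambda}
d\lambda_\alpha=-\nu_0+Z_\alpha\,\nu_{1,\alpha}-\tfrac12(Z_\alpha^2+x_\alpha)\,\nu_2+d\log(w_\alpha/t_\alpha).
\end{equation}
\end{itemize}
Finally, we set $\Psi=\det\Lambda-T_0$.

\begin{prop}\label{degenerateprop}
Let $W\subset V$ be geometrically irreducible and degenerate. Suppose that $P_1,\dots,P_r$ are independent over $\Z$ at some point of $W$. Then there is a non-zero $\alpha\in\Z^r$ such that the isomorphism class of the pair $(E,P_\alpha)$ over $\C$ is constant on the part of $W$ where $P_\alpha\neq O$.
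\end{prop}

We will restrict to a curve and distinguish two cases. In the next two subsections, $C$ is a smooth connected affine curve over $\C$ with a morphism to $V$, and $K=\C(C)$. A \defi{solution} means a germ of a holomorphic solution of the pulled back system at a point of $C$.

\subsection{Non-constant $j$-invariant} We need two results on algebraic independence.

\begin{enumerate}
\item[(D)] (Bertrand \cite{Ber90}, Andr\'e \cite{And}) Suppose that $j$ is non-constant on $C$ and that $P_1,\dots,P_r$ are independent in $E(K)$. Let $\omega_1,\omega_2$ be a local basis of periods, $\eta_1,\eta_2$ the quasi-periods, and $z_i$ an elliptic logarithm of $P_i$. Then the $2r+3$ functions $\omega_1,\omega_2,\eta_1,z_i,\zeta(z_i)$ are algebraically independent over $K$.
\item[(E)] (Ostrowski \cite{Ost}, Kolchin \cite{Kol}) Let $F\supset\C$ be a differential field of meromorphic germs. If some germs with derivatives in $F$ are algebraically dependent over $F$, then a non-trivial $\C$-linear combination of them lies in $F$.
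\end{enumerate}

\begin{lem}\label{nonconstantlemma}
Under the hypotheses of \textup{(D)}, the components $\lambda_\alpha$ of any solution are algebraically independent over $K$. In particular, $\det\Lambda$ is not constant.
\end{lem}

\begin{proof}
We first claim that the components $e,Z_1,\dots,Z_r$ of any solution are algebraically independent over $K$. By Legendre's relation, some constant linear combination $(\omega,\eta)$ of $(\omega_1,\eta_1)$ and $(\omega_2,\eta_2)$ takes the value $(1,-e)$ at the base point. By \eqref{periods}, the function $-\eta/\omega$ solves \eqref{eqe}, so it equals $e$. Moreover, $1/\omega$ solves the homogeneous part of \eqref{eqZ}. Hence
\[Z_i=\zeta(z_i)+ez_i+\gamma_i/\omega\]
for some $\gamma_i\in\C$. Now $e$ is a non-constant rational function of $\omega_1,\omega_2,\eta_1$, and the claim follows from (D).

Fix a non-zero $\C$-derivation $D$ of $K$. It acts on the polynomial ring $\cP=K[e,Z_1,\dots,Z_r]$, and $D\lambda_\alpha\in\cP$. If the lemma fails, then by (E) some non-trivial combination $\Phi=\sum_\alpha c_\alpha\lambda_\alpha$ with $c_\alpha\in\C$ lies in the fraction field of $\cP$.

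Suppose that an irreducible $f\in\cP$ divides the denominator of $\Phi$. Since $D\Phi\in\cP$, we must have $Df=gf$ for some $g\in\cP$. Over a general point of $C$, choose a zero of $f$ and a solution with this initial value. Along it, $f$ satisfies a homogeneous linear differential equation with initial value zero, so it vanishes identically. This contradicts the claim. Therefore $\Phi\in\cP$.

Grade $\cP$ by giving $e$ degree $2$, each $Z_i$ degree $1$, and $K$ degree $0$. Put $b=\nu_2(D)\in K$, which is non-zero because $j$ is not constant. By \eqref{eqe} and \eqref{eqZ}, the derivation $D$ raises degrees by at most $2$, and its part of degree $2$ is
\[-b\,e\Big(e\frac{\partial}{\partial e}+\sum_iZ_i\frac{\partial}{\partial Z_i}\Big).\]
This operator is injective on homogeneous polynomials of positive degree. As $D\Phi$ has degree at most $2$ by \eqref{eqlambda}, we conclude that $\Phi\in K$, and so $D\Phi\in K$. But the part of $D\Phi$ of degree $2$ is
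\[-\frac b2\sum_{\alpha\in\cA}c_\alpha\Big(\sum_i\alpha_iZ_i\Big)^2,\]
and the squares in this sum are linearly independent. This is a contradiction.
\end{proof}

\subsection{Constant $j$-invariant} Here the $\lambda_\alpha$ need not be independent, because of complex multiplication. We use instead the positivity of the degree.

\begin{lem}\label{constantlemma}
Suppose that $j$ is constant on $C$, and that for every non-zero $\alpha\in\Z^r$ the isomorphism class of $(E,P_\alpha)$ is not constant on $C$. Then $\det\Lambda$ is not constant for any solution.
\end{lem}

\begin{proof}
After passing to a finite \'etale cover of $C$, we can write $(A,B)=(\mu^4A',\mu^6B')$ with $A',B'$ constant and $\mu$ a unit on $C$. Let $E'$ be the curve with coefficients $A',B'$, and let $\overline C$ be the compactification of $C$. Each $P_\alpha$ becomes a morphism $\overline C\to E'$, which is non-constant for $\alpha\neq0$. Thus $\alpha\mapsto\deg P_\alpha$ is an integral quadratic form with no non-trivial zero in $\Z^r$, and its matrix $\Sigma$ is non-singular.

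For $\alpha\in\cA$, let $z_\alpha$ be the logarithm of $P_\alpha$ on $E'$, and let $\zeta$ be the zeta function of $E'$. On $C$, we have $\nu_2=0$, $\nu_0=d\mu/\mu$ and $\nu_{1,\alpha}=\mu^{-1}dz_\alpha$. Solving the equations for $e$ and the $Z_i$, and using \eqref{addition}, we find constants $e'$ and $\gamma_\alpha$ such that
\[d\lambda_\alpha=\big(\zeta(z_\alpha)+e'z_\alpha+\gamma_\alpha\big)\,dz_\alpha+d\log\frac{w_\alpha}{\mu t_\alpha}.\]

Choose a closed topological disc in $\overline C$ which contains $\overline C\setminus C$ in its interior and has the base point on its boundary. On this disc $z_\alpha$ is single-valued, so $d\lambda_\alpha$ is a meromorphic form there. The disc contains every point of $P_\alpha^{-1}(O)$, and every zero and pole of $w_\alpha/(\mu t_\alpha)$. The residues of $d\lambda_\alpha$ therefore add up to $\deg P_\alpha$. Continuing $b$ times around the boundary replaces $\Lambda$ by $\Lambda+2\pi\sqrt{-1}\,b\,\Sigma$. If $\det\Lambda$ were constant, then the determinant of this matrix would be independent of $b\in\Z$, which forces $\det\Sigma=0$.
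\end{proof}

\subsection{Reduction to Curves}

\begin{proof}[Proof of Proposition~\ref{degenerateprop}]
Let $g_1=\Psi,g_2,\dots,g_b$ generate a proper ideal of $\Q(W)[T]$ that is stable under all derivations. There is a smooth dense affine open subset $W^\circ\subset W$ over which
\begin{itemize}
\item the $g_i$ have regular coefficients, and have a common zero above every complex point; and
\item each $dg_i$, computed using the system, is a combination of $g_1,\dots,g_b$ with coefficients in $\Omega^1(W^\circ)[T]$.
\end{itemize}
Given a curve $C\to W^\circ$, consider a solution whose initial value is a common zero of the $g_i$. Along it, the $g_i$ satisfy a homogeneous linear system of differential equations, so they vanish identically. Since $T_0$ is constant, every such curve has a solution with $\det\Lambda$ constant.

Suppose that the proposition is false. For each $\alpha\neq0$, the locus $P_\alpha=O$ is a proper closed subset of $W$. On its complement, the isomorphism class of $(E,P_\alpha)$ is given by the non-constant morphism $(A:B:x(P_\alpha):y(P_\alpha))$ to a weighted projective space. Avoiding countably many proper closed subsets, we find $a,a'\in W^\circ(\C)$ such that
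\begin{itemize}
\item the $P_i$ are independent at $a$ and at $a'$;
\item for each $\alpha\neq0$, the pairs $(E,P_\alpha)$ at $a$ and $a'$ are not isomorphic; and
\item $j(a)\neq j(a')$, unless $j$ is constant on $W$.
\end{itemize}
Let $C$ be the normalization of an irreducible curve in $W^\circ$ through $a$ and $a'$. Then Lemma~\ref{nonconstantlemma} or Lemma~\ref{constantlemma} applies to $C$, and gives a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{ProofSection}

In this section, implied constants depend only on $r$, and $n$ is the number of coordinates of the variety $V$ of Section~\ref{SystemSection}.

\subsection{From Curves to Rational Points} Let $E$ and $P_1,\dots,P_r$ be as in Theorem~\ref{mainthm}, with the model of Section~\ref{HeightSection}. Let $n_p\leq2p$ be the number of non-singular $\F_p$-points on the reduction. Put $Q_\alpha=pn_pP_\alpha$, so that $t(Q_\alpha)\in p^2\Z_p$. We attach to these data the point $a\in V(\Q)$ with coordinates
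\[A,\ \ B,\ \ t_i=t(Q_i),\ \ s_i=-1/y(Q_i),\ \ w_\alpha=6\,t(Q_\alpha)/\mathrm{den}(Q_\alpha).\]
It lies in $V$ because the $Q_i$ are independent points of the formal group at $p$. Each $w_\alpha$ is a $p$-adic unit, and \eqref{heightformula} reads
\begin{equation}\label{heightaslambda}
h_p(Q_\alpha)=\big(\log(\sigma/t)+\tfrac12ez^2\big)(Q_\alpha)+\Log w_\alpha.
\end{equation}
We also have $\Reg_p(Q_1,\dots,Q_r)=(pn_p)^{2r}\rho$.

The naive and canonical heights on $E$, suitably normalized, differ by $O(\log H)$ \cite{Sil}. Hence there is an integer $h_0=O(p^4(X+\log H))$, the same for all the curves considered, such that $h(a)\leq h_0$ and $h(j(E))\leq h_0$.

\begin{lem}\label{onecurvelemma}
Let $W\subset V$ be a point, or a geometrically irreducible degenerate subvariety. All the points $a\in W$ obtained in this way come from a single elliptic curve, up to isomorphism over $\Q$.
\end{lem}

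\begin{proof}
The case of a point is clear. Otherwise, take $\alpha$ as in Proposition~\ref{degenerateprop}. Any two of our points in $W$ give pairs $(E,Q_\alpha)$ and $(E',Q'_\alpha)$ over $\Q$ that are geometrically isomorphic. A non-trivial automorphism of $E$ fixes only torsion points, so the isomorphism of pairs is unique. It is therefore defined over $\Q$.
\end{proof}

\subsection{Good and Non-split Multiplicative Reduction}\label{GoodSection} Sort the points $a$ according to the classes of $A$, $B$ and the $w_\alpha$ modulo $p^2$. There are at most $p^{2n}$ classes, and $n_p$ is constant on each. Fix a non-empty class and a member with coordinates $A^0,B^0,w_\alpha^0$. Substitute
\[A=A^0+pu,\ \ B=B^0+pu,\ \ t_i=pu,\ \ s_i=pu,\ \ w_\alpha=w_\alpha^0+pu,\]
with a separate variable $u$ for each coordinate. The polydisc $\cB$ contains the whole class.

Since $\Ha$ becomes a unit of $\cR$, we have $e=e_0\in\cR$. By the formal group law, $t_\alpha/p$ is given by an element of $\cR$ without constant term. Let $\tau$ consist of
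\begin{itemize}
\item the series $e$, and the series $t_iZ_i$ with $Z_i$ as in \eqref{defZl};
\item the series $\lambda_\alpha$ given by the right-hand side of \eqref{heightaslambda}; and
\item the constant $T_0=(pn_p)^{2r}\rho$.
\end{itemize}
The series lie in $\cR$ by \eqref{integrality}. So does $T_0$, since it is the value of $\det\Lambda$ at the chosen member. By Lemma~\ref{riccatilemma} and \eqref{eqZ}--\eqref{addition}, the tuple $\tau$ solves the system on $V(\Q_p)\cap\cB$. We have thus constructed a chart of level $1$, and $\Psi(a,\tau(a))=0$ for every $a$ in the class.

By Theorem~\ref{countingthm} and Lemma~\ref{onecurvelemma}, the class accounts for $O(h_0^{(n+3)^n})$ curves. Summing over the classes proves part (1) of Theorem~\ref{mainthm}.

\subsection{Split Multiplicative Reduction} Now $e=e_0+e_1$ involves $1/\Log q$, which is neither bounded nor given by a single power series. We therefore shrink the polydiscs in the direction of $j$. Replace $V$ by its open subset $A\neq0$, and add $g=1/j$ as a coordinate. Degeneracy depends only on function fields, so Lemma~\ref{onecurvelemma} is unaffected. The map $g\mapsto q$ is an isometry of $p\Z_p$ fixing $0$. Put
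\[b=v_p(q)\leq h_0,\ \ \ b'=v_p(\Log q).\]
Then $q\in p^b\,\upsilon\,(1+p^{b'}\Z_p)$ for some $(p-1)$-th root of unity $\upsilon$.

First consider the curves with $b'>3h_0$. Two distinct rational numbers of height at most $h_0$ cannot be congruent modulo $p^{3h_0}$. So $j$ is determined by $b$ and $\upsilon$, and these curves have at most $ph_0$ distinct $j$-invariants.

Sort the remaining points as in Section~\ref{GoodSection}, and further according to $b$, $b'$ and the class of $g$ modulo $p^{b+b'+2}$. For fixed $b$ and $b'$, there are at most $p^3$ such classes of $g$. Hence there are $O(p^{2n+3}h_0^2)$ classes in total. For each of them, use the earlier substitution together with
\[g=g^0+p^{b+b'+1}u.\]
If $q^0$ is the Tate parameter of the chosen member, then $q/q^0\in1+p^{b'+1}\cR$. It follows that $\Log q\in p^{b'}\cR^\times$. Since $A$ is a unit of $\cR$, we get $e_1\in p^{-b'}\cR$.

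Define $\tau$ as before, using $e=e_0+e_1$. Its components lie in $p^{-rb'}\cR$, so we obtain a chart of level $O(h_0)$. Apply Theorem~\ref{countingthm} with $h=O(h_0)$, followed by Lemma~\ref{onecurvelemma}. Each class accounts for $O(h_0^{(n+4)^{n+1}})$ curves. This proves part (2), and completes the proof of Theorem~\ref{mainthm}. \qed

\subsection{Arbitrary Points}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $\Delta_E$ be the minimal discriminant, so that $|\Delta_E|\leq H$. At a prime $l$ of bad reduction, the Tamagawa number is at most
\[\max(4,v_l(\Delta_E))\leq(v_l(\Delta_E)+1)^2.\]
By the divisor bound, the product $c_E$ of the Tamagawa numbers is $O_\varepsilon(H^\varepsilon)$. The points $c_EP_i$ lie in $E^0(\Q)$, have canonical height at most $c_E^2X$, and have regulator $c_E^{2r}\rho$. Apply Theorem~\ref{mainthm} for each possible value of $c_E$, add the bounds, and decrease $\varepsilon$.
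\end{proof}

\begin{rem}
We have made no attempt to optimize $\kappa$. Some positive exponent is to be expected from any argument that counts points without proving the conjecture: a single point of infinite order with $h_p(P)=0$ has $\gg X^{1/2}$ multiples of canonical height at most $X$, all with $p$-adic height zero.
\end{rem}

\section{Examples}\label{ExamplesSection}

We end by comparing the bound in Corollary~\ref{maincor} with the number of curves to which it applies.

\begin{eg}
For coprime integers $A$ and $b$ with $|A|\leq Y$ and $2\leq b\leq Y$, consider
\[E\colon y^2=x^3+Ax+b^2,\ \ \ P=(0,b).\]
These are $\gg Y^2$ pairwise non-isomorphic curves. Since $x(2P)=A^2/(4b^2)$ is not an integer, $P$ has infinite order by the Nagell--Lutz theorem. We have $H(E)=O(Y^4)$ and $\hat h(P)=O(\log Y)$. Fix $p\geq5$. Among the curves with good ordinary or non-split multiplicative reduction at $p$, at most $O_{p,\varepsilon}(Y^\varepsilon)$ satisfy $h_p(P)=0$.
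\end{eg}

\begin{eg}
Let $E$ be an elliptic curve over $\Q(s)$ with non-constant $j$-invariant and $r$ independent sections; Mestre \cite{Mes} constructed such a curve with $r=11$. There are $\gg Y^2$ parameters $s\in\Q$ with $h(s)\leq\log Y$. By Silverman's specialization theorem \cite{Sil83}, the sections remain independent on all but finitely many fibres. Their canonical heights are $O(\log Y)$, and each $j$-invariant occurs a bounded number of times.

Let $\gamma>0$, and sum the bound of Corollary~\ref{maincor} over the primes $5\leq p\leq Y^\gamma$. We find that, apart from $O_{E,\varepsilon}(Y^{(\kappa+1)\gamma+\varepsilon})$ parameters, the sections have non-zero $p$-adic regulator at \emph{every} prime in this range at which the fibre is ordinary.
\end{eg}

\end{document}
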